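\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\mathcal{L}}
\DeclareMathOperator*{\ave}{ave}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A universally consistent hybrid block bootstrap for symmetric
statistics of nonstationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a stationary mixing series, subsampling consistently estimates the
distribution of any statistic which has a limit law. We prove a counterpart of
this theorem for locally stationary series, where subsampling fails. It covers
every statistic which is a symmetric function of the observations, with no
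assumption of continuity, linearity or asymptotic normality. The method is a
hybrid block bootstrap which pastes $b$ blocks of length $\ell$, taken along the
whole time axis, with $1\ll\ell\ll b$ and $b\ell\ll n$. The main step is of
independent interest. Under mixing and conditional density assumptions, making the
blocks of a series independent changes the law of its unordered values by
$O(\ell^{-1})$ in total variation, up to a logarithmic factor, however many blocks
there are. The order $\ell^{-1}$ is sharp. For stationary series we also
determine, up to a logarithmic factor, the pairs $(b,\ell)$ for which the ordinary
hybrid block bootstrap is consistent for all symmetric statistics.
\end{abstract}

\section{Introduction}

Resampling problems for time series can be sorted by whether the series is
stationary, and by whether the statistic is regular, that is, close to a smooth
function of averages. This gives four settings: (i) regular statistics of
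stationary series; (ii) nonregular statistics of stationary series; (iii) regular
statistics of nonstationary series; and (iv) nonregular statistics of
nonstationary series. The standard tool in setting (i) is the moving block
bootstrap (MBB) of K\"unsch (1989) and Liu and Singh (1992).

In setting (ii), resamples of full size can be inconsistent even for independent
data (Bickel and Freedman, 1981; Abrevaya and Huang, 2005). A general remedy was
found by Politis and Romano (1994). They showed that subsampling, which evaluates
the statistic on one short block, is consistent whenever the statistic has a limit
law. Nothing else about the statistic has to be analysed.

In setting (iii), Gon\c{c}alves and White (2002) treated the MBB for means of
heterogeneous arrays. For series which are locally stationary in the spirit of
Dahlhaus (1997), the available methods include the local block bootstrap
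(Paparoditis and Politis, 2002), a multiplier bootstrap (Zhou, 2013) and a
frequency domain scheme (Kreiss and Paparoditis, 2015). Recently, Heinrichs and
Rodr\'{\i}guez (2026) justified a block multiplier bootstrap for partial sums in
Banach spaces, under entropy conditions. All of these results rest on central
limit theorems.

For setting (iv) we know of no general method. The MBB retains its defects from
setting (ii). Subsampling fails because one block reflects only one epoch of the
series. Its extension by Politis, Romano and Wolf (1997) assumes that the laws of
the block statistics agree asymptotically with the target, and this is already
false for the sample mean when the variance drifts. The convolved subsampling of
Tewes, Politis and Nordman (2019) permits nonstationarity, but is designed for
normal limits. It is therefore natural to ask whether, for a locally stationary
series, some resampling scheme is consistent as soon as the statistic has a limit
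law.

We show that the answer is yes for all symmetric statistics, under assumptions on
the series alone. The starting point is the idea of Kuffner, Lee and Young (2017)
that the number of blocks $b$ should be tuned separately from the block length
$\ell$. Their hybrid block bootstrap lies between subsampling ($b=1$) and the MBB
($b=\lfloor n/\ell\rfloor$), and they used it to improve convergence rates for
sample quantiles. In our problem the freedom to choose $b$ is what makes
consistency possible. Many blocks are needed to represent all epochs, while the
total length $b\ell$ must remain small in order to cope with nonregularity.

The obstacle is that a resample now has $b-1$ artificial joins, and a discontinuous
statistic might react to any one of them. Even for stationary series, short
resamples made of several blocks have been analysed one statistic at a time: see
Lahiri (1995) for heavy-tailed sums, Athreya, Fukuchi and Lahiri (1999) for
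maxima, and Kuffner, Lee and Young (2017, 2019) for quantiles and density
estimators. The last paper regards such separate treatment as unavoidable. Our
Theorem~\ref{thm:paste} bounds the effect of the joins on all symmetric statistics
at once. Up to a logarithmic factor, it is no larger than their familiar effect of
order $\ell^{-1}$ on the sample mean.

The closest result to Theorem~\ref{thm:paste} that we know is due to Han and
Niles-Weed (2024). They compare the unordered values of independent, differently
distributed observations with those of an identically distributed sample. Our
proof borrows two ideas from Stein's method for integer-valued sums. One is to
establish smoothness of a law in total variation through an exchangeable pair
(R\"ollin and Ross, 2015). The other is to use two separate parts of the sample to
absorb a second difference (Barbour and Xia, 1999). The idea of drawing each block
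near its intended position in time comes from Paparoditis and Politis (2002).

\section{Problem Setting}

Let $(X_{1,n},\ldots,X_{n,n})$, $n\ge1$, be a triangular array with values in a
standard Borel space. We observe row $n$, and omit the second subscript when the
row is clear. By the \emph{stationary case} we mean that the rows are the initial
segments of one strictly stationary sequence.

Let $\hat\theta_n=t_n(X_{1,n},\ldots,X_{n,n})$, where $t_n$ is real-valued,
measurable and invariant under permutations of its arguments. Any statistic
computed from the empirical distribution is of this form. Examples are extremes,
degenerate $U$-statistics, cube root and penalised $M$-estimators, nearest
neighbour statistics and Wasserstein distances. For a parameter $\theta$ and known
constants $\tau_n>0$, we wish to estimate
\[
G_n(x)=\PP\{\tau_n(\hat\theta_n-\theta)\le x\}.
\]

\subsection{The Hybrid Block Bootstrap}

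Write $m=b\ell$, and assume that $3\le m\le n/4$. Draw $J_1,\ldots,J_b$
independently of each other and of the data. Let $\theta^*$ be the value of $t_m$
on the series formed by pasting the blocks $(X_{J_j+1},\ldots,X_{J_j+\ell})$,
$j=1,\ldots,b$. We consider two schemes.
\begin{description}
\item[Unrestricted scheme.] Each $J_j$ is uniform on $\{0,\ldots,n-\ell\}$. This
is the scheme of Kuffner, Lee and Young (2017).
\item[Stratified scheme.] Put $a_j=\lfloor(j-1)n/b\rfloor$ and
$N=\lfloor n/(2m)\rfloor-1$, and let $J_j$ be uniform on
$\{a_j,\ldots,a_j+2\ell N-1\}$. Thus one block is taken from each stratum
$(a_j,a_{j+1}]$, and at least $\ell$ observations lie between consecutive blocks.
\end{description}
With $\PP^*$ denoting probability given the data, define
\[
\hat G_n(x)=\PP^*\{\tau_m(\theta^*-\hat\theta_n)\le x\},\qquad
\tilde G_n(x)=\PP^*\{\tau_m(\theta^*-\theta)\le x\}.
\]
The estimator is $\hat G_n$. Fix the array and a sequence of pairs $(b,\ell)$. We
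call a scheme \emph{universally consistent} if the following holds for every
choice of $(t_n,\tau_n,\theta)$: whenever $G_n$ converges weakly to a distribution
function $G$ and $\tau_m/\tau_n\to0$, we have $\hat G_n(x)\to G(x)$ in probability
at each continuity point of $G$. Apart from symmetry, these are the requirements
which Politis and Romano (1994) place on the statistic.

\subsection{Dependence and Local Stationarity}

For a signed measure $\nu$, let $\|\nu\|$ be its total variation norm. For a
probability measure $\pi$, let $\|\nu\|_\pi$ be the $L^2(\pi)$ norm of
$d\nu/d\pi$, taken to be infinite if there is no density. Let $P_i$ be the law of
$X_i$. Let $\nu_i$ and $\nu_{ij}$ be the conditional laws of $X_i$ and of
$(X_i,X_j)$, respectively, given the rest of the row. The following conditions are
to hold in every row $n$, with a common constant $K\ge1$.
\begin{itemize}
\item[(A1)] Split the row into three consecutive stretches $X^-,X^0,X^+$, where
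$X^0$ has length $k$. The law of $(X^-,X^+)$ is within $Ke^{-k/K}$, in total
variation, of the product of its marginals. The law of $(X^-,X^0,X^+)$ is within
$Ke^{-k/K}$ of the law which has the same marginals for $(X^-,X^0)$ and
$(X^0,X^+)$, and makes $X^-$ and $X^+$ independent given $X^0$.
\item[(A2)] For all $i$ and all bounded measurable $f$,
\[
\EE\Var\{f(X_i)\mid X_j,\ j\ne i\}\ge K^{-1}\Var f(X_i).
\]
\item[(A3)] If $i\ne j$, $|i-i'|\le n/K$ and $|j-j'|\le n/K$, then
\[
\EE\|\nu_i\|_{P_{i'}}^2\le K,\qquad \EE\|\nu_{ij}\|_{P_{i'}\otimes P_{j'}}\le K .
\]
Also, for some probability measure $\lambda$, we have
$\EE\|\nu_i\|_\lambda^p\le(Kp)^{Kp}$ for all $i$ and $p\ge1$.
\item[(A4)] For any $m\le n$ and any two blocks of a common length $\ell$, the
squared Hellinger distance between the laws of $(X_{s+1,n},\ldots,X_{s+\ell,n})$
and $(X_{t+1,m},\ldots,X_{t+\ell,m})$ is at most
$K\ell\,(|s/n-t/m|+\ell/m)^2$.
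\end{itemize}
Condition (A1) combines absolute regularity with an approximate Markov property of
the kind used by G\"otze and Hipp (1983). Conditions (A2) and (A3) say that an
observation remains properly random when the others are known. Condition (A4)
expresses local stationarity, and is trivial in the stationary case. All four are
verified for Markov, Gaussian and latent variable models in
\S~\ref{sec:examples}.

\section{Theoretical Results}

In the next two theorems, $C$ depends only on $K$.

\begin{thm}\label{thm:main}
Assume (A1)--(A4).
\begin{itemize}
\item[(i)] For the stratified scheme and every symmetric statistic,
\begin{equation}\label{eq:main}
\EE\sup_x|\tilde G_n(x)-G_m(x)|\le
C\Big\{\frac{(\log m)^C}{\ell}+\Big(\frac{\ell}{b}\Big)^{1/2}
+\Big(\frac{b\ell}{n}\Big)^{1/2}\Big\}.
\end{equation}
In the stationary case the middle term may be omitted. If the bound tends to zero,
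then the scheme is universally consistent.
\item[(ii)] In the stationary case, the unrestricted scheme is universally
consistent provided that $\ell^{-1}(\log m)^C\to0$ and $b^2\ell/n\to0$.
\end{itemize}
\end{thm}

The three terms in \eqref{eq:main} account, in order, for the joins, for the drift
of the series within a stratum, and for the randomness of the data. The first
comes from the following result, in which $\law$ denotes law.

\begin{thm}\label{thm:paste}
Let $(X_1,\ldots,X_m)$, with $m=b\ell\ge3$, satisfy (A1)--(A3). Let
$(X_1^\circ,\ldots,X_m^\circ)$ consist of $b$ independent blocks of length $\ell$,
each distributed as the corresponding block of $(X_1,\ldots,X_m)$. Then
\begin{equation}\label{eq:paste}
\Big\|\law\Big(\sum_{i=1}^m\delta_{X_i}\Big)
-\law\Big(\sum_{i=1}^m\delta_{X_i^\circ}\Big)\Big\|\le\frac{C(\log m)^C}{\ell}.
\end{equation}
\end{thm}

The next theorem shows which restrictions are needed. The arrays in its first two
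parts satisfy (A1)--(A4), by Example~\ref{ex:gauss}.

\begin{thm}\label{thm:sharp}
Suppose that $m\to\infty$ and $m/n\to0$.
\begin{itemize}
\item[(i)] Consider the stationary Gaussian AR(1) series with mean $0$, variance
$1$ and coefficient $1/2$. For $b\ge2$, the left side of \eqref{eq:paste} is at
least $c/\ell$, for an absolute constant $c>0$. Neither scheme is universally
consistent unless $\ell\to\infty$. The unrestricted scheme is not universally
consistent unless $b^2\ell/n\to0$.
\item[(ii)] For independent $X_{i,n}\sim N(0,1+i/n)$, neither scheme is
universally consistent unless $b\to\infty$.
\item[(iii)] There is a stationary $1$-dependent Markov chain, which therefore
satisfies (A1) and (A4), for which the stratified scheme is not universally
consistent for any choice of $b\ge2$ and $\ell$.
\end{itemize}
\end{thm}

The theorems have the following consequences.
\begin{description}
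\item[Case (i).] Locally stationary series.

Subsampling is inconsistent even for the mean. The stratified scheme with
$(\log m)^C\ll\ell\ll b$ and $b\ell\ll n$ is consistent for every symmetric
statistic with a limit law and $\tau_m/\tau_n\to0$.

\item[Case (ii).] Stationary series.

Once $\ell\gg(\log m)^C$, the stratified scheme is universally consistent over the
whole range $1\le b\ll n/\ell$. For the unrestricted scheme the exact range is
$1\le b\ll(n/\ell)^{1/2}$. This is the analogue for blocks of the condition
$m^2=o(n)$ for sampling independent data with replacement (Politis and Romano,
1994; Bickel, G\"otze and van Zwet, 1997). The pair $b\propto\ell\propto n^{1/3}$,
recommended for quantiles by Kuffner, Lee and Young (2017), lies on the boundary
of this range.
\end{description}

\begin{remark}
The reason for \eqref{eq:paste} is as follows. Once the order is forgotten, a
change in the law of one observation is hidden among the others, and costs about
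$m^{-1/2}$. A join changes no one-dimensional marginal, so its effect is of second
order, about $m^{-1}$. The $b-1$ joins together cost about $b/m=\ell^{-1}$. The
second-order bound is essential. A first-order bound would give
$bm^{-1/2}=(b/\ell)^{1/2}$, which cannot be small at the same time as the middle
term of \eqref{eq:main}.
\end{remark}

\begin{remark}
Statistics which use lagged values are symmetric functions of overlapping tuples.
Such tuples violate (A2) and (A3), and so are not covered. The chain in
Theorem~\ref{thm:sharp}(iii) consists of overlapping pairs, which shows that
universal consistency is actually false for this larger class. We do not claim
that the logarithmic factor, or the condition $\ell=o(b)$, is necessary.
\end{remark}

\section{Relevance to Confidence Limits}

Consider the interval $[\hat\theta_n-\tau_n^{-1}\hat G_n^{-1}(\alpha),\infty)$,
where $0<\alpha<1$. Suppose that the scheme is universally consistent,
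$\tau_m/\tau_n\to0$, and the limit $G$ is continuous. Then
$\sup_x|\hat G_n(x)-G(x)|\to0$ in probability, and so
$G\{\hat G_n^{-1}(\alpha)\}\to\alpha$ in probability. Since
$G\{\tau_n(\hat\theta_n-\theta)\}$ is asymptotically uniform, the coverage
probability tends to $\alpha$.

A rate is available when more is known. If $G$ is Lipschitz and
$r_n=\sup_x|G_n(x)-G(x)|\to0$, then the identity
\begin{equation}\label{eq:shift}
\hat G_n(x)=\tilde G_n\{x+\tau_m(\hat\theta_n-\theta)\}
\end{equation}
gives, for the stratified scheme,
\[
\sup_x|\hat G_n(x)-G_n(x)|=O_p(r_m+r_n+\tau_m/\tau_n+\Delta_n),
\]
where $\Delta_n$ is the right side of \eqref{eq:main}.

\section{Practical Choice of $(b,\ell)$}

The three terms of $\Delta_n$ are balanced, up to logarithms, by
\[
\ell\propto n^{1/6},\qquad b\propto n^{1/2},
\]
for which $\Delta_n=O\{n^{-1/6}(\log n)^C\}$. This choice involves no unknown
feature of the series. It is consistent for every symmetric statistic which has a
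limit law at a rate $\tau_n=n^\gamma$, $\gamma>0$, although it need not be the most
accurate choice for a given statistic. In the stationary case, $b\propto\ell$
keeps the effect of the joins at order $m^{-1/2}$, again up to logarithms.

\section{Examples}\label{sec:examples}

We use the standard facts that the squared Hellinger distance and the squared
total variation distance are each at most a constant times the Kullback--Leibler
divergence.

\begin{example}[Time-varying Markov chains]
Let $X_{i,n}$, given the past, have density $p(i/n,X_{i-1,n},\cdot)$ with respect
to a probability measure $\lambda$. Suppose that $C^{-1}\le p(u,x,y)\le C$, and
that $p$ is Lipschitz in $u$, uniformly in $(x,y)$. Let $X_{0,n}$ have the
invariant law for $u=0$. Chains of this kind are studied by Truquet (2019). They
include categorical series with positive transition probabilities, and nonlinear
autoregressions with a bounded regression function and Student innovations.
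\end{example}

Each transition contracts total variation by the factor $1-C^{-1}$. Together with
the Markov property, this gives (A1). The densities of $P_i$, $\nu_i$ and
$\nu_{ij}$, with respect to $\lambda$ or $\lambda\otimes\lambda$, lie between two
positive constants. This gives (A2) and (A3). For (A4), put
$\eta=|s/n-t/m|+\ell/m$. By contraction,
\[
\|\law(X_{s,n})-\law(X_{t,m})\|\le
C'\sum_{j\ge0}(1-C^{-1})^j(|s/n-t/m|+j/m)=O(\eta).
\]
Hence the initial densities and the transition densities of the two blocks differ
uniformly by $O(\eta)$. As they are bounded below, the chain rule bounds the
Kullback--Leibler divergence by $O(\ell\eta^2)$.

\begin{example}[Gaussian series]\label{ex:gauss}
Let row $n$ be Gaussian with means $\mu(i/n)$, where $\mu$ is Lipschitz. Suppose
that its covariance matrix $\Gamma_n$ has eigenvalues in $[C^{-1},C]$, that
$|\Gamma_n(i,i+j)|\le Ce^{-|j|/C}$, and that for $m\le n$
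\[
|\Gamma_n(i,i+j)-\Gamma_m(t,t+j)|\le Ce^{-|j|/C}(|i/n-t/m|+1/m).
\]
The mean, variance and autocorrelations may all drift. A simple instance is
$X_{i,n}=\mu(i/n)+\sigma(i/n)\epsilon_i$, with $\sigma$ positive and Lipschitz and
$(\epsilon_i)$ a Gaussian ARMA series with positive spectral density.
\end{example}

For two normal laws with covariance eigenvalues in $[C^{-1},C]$, the
Kullback--Leibler divergence is at most a constant times the sum of the squared
distance between the means and the squared Frobenius distance between the
covariances. This gives (A4) and the first part of (A1). The inverse of a matrix
with the stated spectral and decay bounds also has exponentially decaying entries,
with constants depending only on $C$ (Jaffard, 1990). Given $X^0$, the precision
matrix of $(X^-,X^+)$ is a principal submatrix of $\Gamma_n^{-1}$. Its
off-diagonal block, and hence that of its inverse, has Frobenius norm
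exponentially small in $k$. This gives the second part of (A1).

For a normal pair $(X,M)$ with correlation $r$, Gebelein's (1941) inequality
states that $\Var\EE\{f(X)\mid M\}\le r^2\Var f(X)$. Take $M$ to be the mean of
$\nu_i$. Then $1-r^2\ge C^{-2}$, and (A2) follows.

For (A3), write $\nu_i$ or $\nu_{ij}$ as $N(M,\Sigma_c)$. The random mean $M$ is
normal with covariance $\Sigma-\Sigma_c$, where $\Sigma$ is the unconditional
covariance. Write the reference law as $N(a,D)$, with $D$ diagonal. If
$2D-\Sigma_c$ is uniformly positive definite, direct integration gives
\[
\|N(M,\Sigma_c)\|_{N(a,D)}^2\le C'\exp\{(M-a)^\top(2D-\Sigma_c)^{-1}(M-a)\}.
\]
So the second moment of the norm is bounded if $\Sigma_c+2(D-\Sigma)$ is uniformly
positive definite, and the first moment is bounded if $2D-\Sigma$ is. For large
$K$, the matrix $D$ is close to the diagonal of $\Sigma$. In dimension one, the
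first matrix is then close to $\Sigma_c\ge C^{-1}$. In dimension two, the second
is close to $\Sigma$ with its off-diagonal signs reversed, which has the same
eigenvalues as $\Sigma$. Finally, if $\lambda$ is the Cauchy law, then
$\|\nu_i\|_\lambda\le C'(1+|M|)$. This proves (A3).

\begin{example}[Latent variable models]
Let the array $(X_{i,n})$ satisfy (A1)--(A4), and suppose that we observe
$g(X_{i,n},e_i)$. Here $g$ is measurable, and the $e_i$ are independent,
identically distributed and independent of the array. This covers hidden Markov,
Gaussian copula and stochastic volatility models built on the previous examples.
\end{example}

The pairs $(X_i,e_i)$ plainly inherit (A1), (A3) and (A4). With
$\bar f(x)=\EE f(x,e_1)$, the left side of (A2) for the pairs equals
\[
\EE\Var\{f(X_i,e_i)\mid X_i\}+\EE\Var\{\bar f(X_i)\mid X_j,\ j\ne i\},
\]
so (A2) holds too. A symmetric function of the observations is a symmetric
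function of the pairs. Theorems~\ref{thm:main} and~\ref{thm:paste} therefore
apply.

\section{Proofs}

Below, $C$ and $c$ denote positive constants which depend only on $K$ and may
change from line to line. We begin with the sequential form of the coupling lemma
of Berbee (1979).

\begin{lem}\label{lem:berbee}
Let $B_1,\ldots,B_r$ take values in standard Borel spaces. Suppose that, for each
$a$, the joint law of $(B_1,\ldots,B_{a-1})$ and $B_a$ is within $\epsilon$ of the
product of its two marginals in total variation. Then, on an enlarged probability
space, there are independent $B_1',\ldots,B_r'$ with $\law(B_a')=\law(B_a)$ and
$\PP(B_a'\ne B_a)\le\epsilon$ for each $a$.
\end{lem}

Until the end of the proof of Theorem~\ref{thm:paste} we work in row $m$. Put
$k=\lceil(\log m)^2\rceil$. That theorem is trivial if $m$ is bounded or
$\ell<8k$, so we assume that $m$ is large and $\ell\ge8k$. We write $u\lesssim v$
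for $u\le C(\log m)^Cv$. A quantity is \emph{negligible} if it is $O(m^{-q})$ for
every $q$, with constants depending only on $q$ and $K$. For a set $W$ of indices,
$W^+$ is the set of indices within distance $k$ of $W$. The symbol $\ave$ denotes
an arithmetic mean.

Two facts about the norms in (A3) will be used repeatedly. First, if
$\pi=\ave_a\pi_a$, then
\begin{equation}\label{eq:convex}
\|\nu\|_\pi\le\ave_a\|\nu\|_{\pi_a}.
\end{equation}
Indeed, $|\int g\,d\nu|\le\|\nu\|_{\pi_a}\|g\|_{L^2(\pi_a)}$ for each $a$. Taking
square roots, averaging and applying the Cauchy--Schwarz inequality gives
$|\int g\,d\nu|\le(\ave_a\|\nu\|_{\pi_a})\|g\|_{L^2(\pi)}$. Secondly, conditioning
on fewer variables replaces $\nu_i$ or $\nu_{ij}$ by a conditional expectation. By
Jensen's inequality, this preserves all the bounds in (A3). In particular,
$\|P_i\|_{P_{i'}}^2\le K$ when $|i-i'|\le m/K$.

For $\mathcal C\subset\{\ell,2\ell,\ldots,(b-1)\ell\}$, cut the row after each
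index in $\mathcal C$. Let $\PP^{\mathcal C}$ be the law under which the resulting
pieces are independent and retain their original laws. The next three lemmas hold
under every $\PP^{\mathcal C}$, uniformly in $\mathcal C$.

\begin{lem}\label{lem:swap}
Condition (A1) holds under $\PP^{\mathcal C}$. Moreover, let $W$ be an interval
and $D\subset W$. Given the row, draw $Z_D$ from the conditional law of $X_D$
given $X_{W^+\setminus D}$. Then the total variation distance between the laws of
$(X_{D^c},X_D,Z_D)$ and $(X_{D^c},Z_D,X_D)$ is negligible.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
If a cut separates $X^-$ from $X^+$, they are independent, both unconditionally
and given $X^0$. Otherwise $X^0$ and its adjacent indices lie in one piece. The
bounds in (A1) hold for that piece by marginalisation, and adjoining the other,
independent pieces does not change them.

The set $W^+\setminus W$ consists of a left and a right flank. Define a new law as
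follows. Generate $X_{W^+}$ from its true law. Then generate, independently, the
variables to the left of $W^+$ from their conditional law given the left flank,
and those to the right of $W^+$ from their conditional law given the right flank.
Two applications of the second part of (A1) show that this law is within
$2Ke^{-k/K}$ of $\PP^{\mathcal C}$. Under the new law, $X_D$ and $Z_D$ are
independent and identically distributed given $X_{D^c}$, so the two triples have
the same distribution.
\end{proof}

Call an index $s$ \emph{interior} if $s-k,\ldots,s+k$ all lie in one of the $b$
blocks. A \emph{reservoir} is the set $I$ of interior indices in an interval of
length $\lfloor m/(10K)\rfloor$. Since $\ell\ge8k$, we have $|I|\ge cm$.

Given a reservoir $I$, put $\pi=\ave_{s\in I}P_s$. For $s\in I$, let $\mu_s$ be
the conditional law of $X_s$ given the $X_t$ with $0<|t-s|\le k$. It does not
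depend on $\mathcal C$. By (A3) and \eqref{eq:convex}, it has a density
$v_s=d\mu_s/d\pi$ satisfying $\EE\int v_s^2\,d\pi\le K$. Given the row, draw $Z_s$
from $\mu_s$. If $\sigma$ is an independent uniform element of $I$, then
$(X_\sigma,Z_\sigma)$ is an exchangeable pair with marginal law $\pi$. Let $Q$ be
its Markov kernel, so that, for $\pi$-almost every $x$,
\[
Qf(x)=\ave_{s\in I}\EE\{f(X_s)v_s(x)\},\qquad \ave_{s\in I}\EE v_s(x)=1 .
\]
For bounded $\varphi$, define
\begin{equation}\label{eq:ST}
f=\sum_{r=0}^{m-1}Q^r\varphi,\qquad
S\varphi(x)=\ave_{s\in I}\{f(x)-f(X_s)\}v_s(x),\qquad
T\varphi=\varphi-S\varphi .
\end{equation}
Thus $S$ and $T$ are random linear operators which depend only on $X_{I^+}$. Note
that $\|f\|_\infty\le m\|\varphi\|_\infty$. We shall see that $S\varphi$ has a
negligible effect on symmetric functions. The next lemma shows that the remainder
$T\varphi$ is small.

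\begin{lem}\label{lem:one}
If $\varphi$ is bounded and $\int\varphi\,d\pi=0$, then
\[
\EE\int|T\varphi|\,d\pi\lesssim m^{-1/2}\|\varphi\|_{L^2(\pi)} .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
of $L^2(\pi)$. The operator $Q$ is self-adjoint, and for bounded $g$ we have
$\langle g,Qg\rangle=\ave_s\EE(\mu_sg)^2\ge0$. Conditioning on fewer variables
increases the mean conditional variance, so (A2) gives
\[
\langle g,g-Qg\rangle=\ave_s\EE\Var_{\mu_s}g\ge K^{-1}\ave_s\Var_{P_s}g .
\]
For $s,t\in I$ we have
$(P_sg-P_tg)^2\le\|P_s\|_{P_t}^2\Var_{P_t}g\le K\Var_{P_t}g$. It follows that
$\Var_\pi g\le(1+K)\ave_s\Var_{P_s}g$. Hence $Q$ has norm at most $1-c$ on the
functions of mean zero, and
\begin{equation}\label{eq:gap}
\|f\|_2\le C\|\varphi\|_2,\qquad\|Q^m\varphi\|_2\le(1-c)^m\|\varphi\|_2 .
\end{equation}

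Put $V_s(x)=\{f(x)-f(X_s)\}v_s(x)$. Since
$\EE S\varphi=f-Qf=\varphi-Q^m\varphi$, we have
\begin{equation}\label{eq:T}
T\varphi=Q^m\varphi-\ave_s(V_s-\EE V_s).
\end{equation}
Moreover,
\begin{equation}\label{eq:V}
\ave_s\EE\Big(\int|V_s|\,d\pi\Big)^2\le\ave_s\EE\{f(Z_s)-f(X_s)\}^2\le4\|f\|_2^2 .
\end{equation}
Let $E_s$ be the event that $\|\mu_s\|_\lambda\le e(Kk)^K$. By (A3) with $p=k$,
its complement has probability at most $e^{-k}$. By \eqref{eq:V} and the
Cauchy--Schwarz inequality, we may replace $V_s$ by $V_s1_{E_s}$ in \eqref{eq:T}
at the cost of a negligible multiple of $\|f\|_2$.

Split $I$ into residue classes modulo $4k$. Within a class, the vectors
$(X_{s-k},\ldots,X_{s+k})$ are separated by at least $k$ indices. By
Lemma~\ref{lem:berbee} and \eqref{eq:V}, they may be replaced by independent
copies, again at the cost of a negligible multiple of $\|f\|_2$. After this
replacement we bound the centred sum over the class, at each $x$, by its standard
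deviation. Its expected $L^1(\pi)$ norm is then at most
\[
\int|f|\Big(\sum_{s\in I}\EE v_s^2\Big)^{1/2}d\pi
+\int\Big(\sum_{s\in I}\EE\{f(X_s)^2v_s^21_{E_s}\}\Big)^{1/2}d\pi .
\]
The first integral is at most $(K|I|)^{1/2}\|f\|_2$. The second integrand is
homogeneous of degree one in the densities, so its integral is unchanged if
$\lambda$ replaces $\pi$ as the dominating measure. By the Cauchy--Schwarz
inequality for $\lambda$, the second integral is at most
\[
\Big(\sum_{s\in I}\EE\{f(X_s)^2\|\mu_s\|_\lambda^21_{E_s}\}\Big)^{1/2}
\lesssim|I|^{1/2}\|f\|_2 .
\]
Add over the $4k$ classes, divide by $|I|\ge cm$, and apply \eqref{eq:gap}.
\end{proof}

Now fix a measurable symmetric function $F$ of $m$ arguments, with $|F|\le1$. We
write it as a function of the counting measure of its arguments. Fix also
$a\in\{\ell,\ldots,(b-1)\ell\}$, and put $W=\{a-k+1,\ldots,a+k\}$. Let
$Y_s\sim P_s$, $s\in W$, be independent of each other and of the row.

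\begin{lem}\label{lem:two}
Let $i<j$ belong to $W$. Let $R$ be the counting measure of the points $X_s$,
$s\notin W$, together with a prescribed one of $X_s$ and $Y_s$ for each
$s\in W\setminus\{i,j\}$. Put $\Psi(x,y)=F(R+\delta_x+\delta_y)$. Then
\[
\big|\EE\{\Psi(X_i,X_j)-\Psi(X_i,Y_j)-\Psi(Y_i,X_j)+\Psi(Y_i,Y_j)\}\big|
\lesssim m^{-1}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
On the longer side of $a$, choose two reservoirs $I_1,I_2$ within distance
$m/(2K)$ of $a$, such that $W^+$, $I_1^+$ and $I_2^+$ lie in three intervals
separated by at least $k$ indices. Subscripts $1$ and $2$ will indicate the
objects attached to these reservoirs. Operators with subscript $1$ act on $x$, and
those with subscript $2$ act on $y$.

\emph{Step 1: reduction to a bounded density.}
Let $\nu$ be the conditional law of $(X_i,X_j)$ given
$\xi=X_{W^+\setminus\{i,j\}}$, and let $\nu',\nu''$ be its marginals. By
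Lemma~\ref{lem:swap}, the expectation in the statement differs negligibly from
$\EE\int\Psi\,dH$, where
\[
H=\nu-\nu'\otimes P_j-P_i\otimes\nu''+P_i\otimes P_j .
\]
Both marginals of $H$ vanish, and $\|H\|\le4$. If $i$ and $j$ lie in the same
piece, then $\nu$ is a conditional expectation of $\nu_{ij}$. Otherwise it is the
product of independent conditional expectations of $\nu_i$ and $\nu_j$. In either
case, (A3) and \eqref{eq:convex} give $\EE\|\nu\|_{\pi_1\otimes\pi_2}\le K$.
Passing to a marginal does not increase this norm. Hence $H$ has a density $h_0$
with respect to $\pi_1\otimes\pi_2$, and $\EE\|h_0\|_2\le C$.

Let $h$ be obtained from $h_01\{|h_0|\le m^2\}$ by centring in $x$ and then in
$y$. Then $h$ has mean zero in each variable, $\|h\|_\infty\le4m^2$ and
$\|h\|_2\le\|h_0\|_2$. Since $h_0$ is already centred,
\[
\|h-h_0\|_1\le4\min(4,m^{-2}\|h_0\|_2^2)\le8m^{-1}\|h_0\|_2 .
\]
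It therefore suffices to bound $\EE\iint\Psi h\,d\pi_1d\pi_2$. For this we use the
decomposition
\[
h=S_2h+S_1T_2h+T_1T_2h .
\]

\emph{Step 2: the first two terms are negligible.}
Let $g=\sum_{r<m}Q_1^rT_2h$. By \eqref{eq:ST},
\[
\EE\iint\Psi\,S_1T_2h\,d\pi_1d\pi_2
=\ave_{s\in I_1}\EE\int\Psi(Z_s,y)\{g(Z_s,y)-g(X_s,y)\}\,\pi_2(dy).
\]
The random function $g$ depends only on $\xi$ and $X_{I_2^+}$, and so does not
involve $X_s$. The measure $R$ contains the point $X_s$, so
$\Psi(Z_s,y)=F(R+\delta_{Z_s}+\delta_y)$ is unchanged when $X_s$ and $Z_s$ are
exchanged. The integral on the right therefore changes sign under this exchange.
Its absolute value is at most
\[
2\int\sup_x|g(x,y)|\,\pi_2(dy)\le2m(1+2m)\|h\|_\infty\le24m^4 .
\]
By Lemma~\ref{lem:swap}, applied to the interval $\{s\}$, its expectation is
negligible. The same argument, with $s\in I_2$, applies to $S_2h$.

\emph{Step 3: the last term.}
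The quantity $\iint|T_1T_2h|\,d\pi_1d\pi_2$ is at most $4m^2(1+2m)^2$, and is a
function of $\xi$, $X_{I_1^+}$ and $X_{I_2^+}$. By (A1), we may compute its
expectation as if these three vectors were independent, with negligible error. We
do so, and condition on $\xi$, which fixes $h$.

For fixed $y$ and $X_{I_2^+}$, the function $T_2h(\cdot,y)$ is bounded and has
mean zero under $\pi_1$. Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:first}
\EE\iint|T_1T_2h|\,d\pi_1d\pi_2\lesssim
m^{-1/2}\,\EE\int\|T_2h(\cdot,y)\|_{L^2(\pi_1)}\,\pi_2(dy).
\end{equation}
We bound the right side by the randomisation argument of Marcinkiewicz and
Zygmund. Let $(e_r)$ be an orthonormal basis of $L^2(\pi_1)$, and put
$h_r(y)=\int h(x,y)e_r(x)\,\pi_1(dx)$ for $r\ge1$. Each $h_r$ is bounded and has
mean zero under $\pi_2$, and
$\|T_2h(\cdot,y)\|_{L^2(\pi_1)}^2=\sum_r\{T_2h_r(y)\}^2$. Let $\zeta_r$ be
independent standard normal variables. For any finite $q$, Lemma~\ref{lem:one}
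yields
\begin{align*}
\EE\int\Big\{\sum_{r=1}^q(T_2h_r)^2\Big\}^{1/2}d\pi_2
&=\frac{1}{\EE|\zeta_1|}\,
\EE\int\Big|T_2\Big(\sum_{r=1}^q\zeta_rh_r\Big)\Big|\,d\pi_2\\
&\lesssim m^{-1/2}\,\EE\Big\|\sum_{r=1}^q\zeta_rh_r\Big\|_{L^2(\pi_2)}
\le m^{-1/2}\|h\|_2 .
\end{align*}
By monotone convergence, the left side of \eqref{eq:first} is
$\lesssim m^{-1}\|h\|_2$. Averaging over $\xi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paste}]
For $D\subset W$, let $F_D$ be the value of $F$ when $X_s$ is replaced by $Y_s$
for every $s\in W\setminus D$. Thus $F_W=F(\sum_s\delta_{X_s})$. Put
$D_i=\{s\in W:s<i\}$. Telescoping twice gives
\begin{equation}\label{eq:tel}
F_W=F_\emptyset+\sum_{j\in W}(F_{\{j\}}-F_\emptyset)
+\sum_{\substack{i,j\in W\\ i<j}}
\big(F_{D_i\cup\{i,j\}}-F_{D_i\cup\{i\}}-F_{D_i\cup\{j\}}+F_{D_i}\big).
\end{equation}
Let $a\notin\mathcal C$. We compare the expectations of \eqref{eq:tel} under
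$\PP^{\mathcal C}$ and $\PP^{\mathcal C\cup\{a\}}$.

Each of $F_\emptyset$ and $F_{\{j\}}$ involves the row only through one group of
variables with indices at most $a$ and one group with indices above $a$. The two
groups are separated by at least $k$ indices. Each group has the same distribution
under the two laws, and the groups are independent under the second law. By (A1)
for $\PP^{\mathcal C}$, the two expectations differ negligibly.

The last sum in \eqref{eq:tel} has fewer than $2k^2$ terms. By
Lemma~\ref{lem:two}, each has expectation $\lesssim m^{-1}$ in absolute value
under either law. Hence one additional cut changes $\EE F$ by an amount
$\lesssim m^{-1}$. Making the $b-1$ cuts in turn changes it by an amount
$\lesssim b/m=\ell^{-1}$. Taking the supremum over $F$ proves \eqref{eq:paste}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume that $\ell\ge(\log m)^2$, so that $bKe^{-\ell/K}\le C/\ell$.
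Write $J_j=a_j+O_j+2\ell L_j$, where $O_j$ and $L_j$ are independent and uniform
on $\{0,\ldots,2\ell-1\}$ and $\{0,\ldots,N-1\}$, respectively. By convexity of
the supremum norm, it is enough to prove \eqref{eq:main} with $O_1,\ldots,O_b$
held fixed.

There are then $N$ candidate blocks in each stratum, and all $bN$ candidates are
separated by at least $\ell$ indices. Use Lemma~\ref{lem:berbee} to replace them
by independent copies. A resample contains a changed block with probability at
most $bKe^{-\ell/K}$. So the replacement changes $\tilde G_n$ by at most $C/\ell$
in expected supremum norm.

Consider any one resample of these independent copies. Its $j$th block begins
after an index $s$ with $|s/n-(j-1)/b|\le1/b$. By (A4), the squared Hellinger
distance between the law of this block and that of the $j$th block of row $m$ is
at most $4K\ell/b^2$. Squared Hellinger distance is subadditive over products.
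Hence the law of the resample is within $C(\ell/b)^{1/2}$, in total variation, of
the law of $(X_1^\circ,\ldots,X_m^\circ)$ formed from row $m$. In the stationary
case the two laws coincide. By Theorem~\ref{thm:paste}, the distribution function
of $\tau_m(t_m-\theta)$ on this resample is uniformly within
\begin{equation}\label{eq:bias}
C\{\ell^{-1}(\log m)^C+(\ell/b)^{1/2}\}
\end{equation}
of $G_m$, the second term being absent in the stationary case.

We finish with the averaging device of Hoeffding (1963). For a fixed vector
$L=(L_1,\ldots,L_b)$, consider the $N$ resamples with labels $L+(r,\ldots,r)$
modulo $N$, for $r=0,\ldots,N-1$. They share no blocks, and so are independent.
The function $\tilde G_n$ is the average over $L$ of the empirical distribution
functions of the $N$ resulting values of $\tau_m(t_m-\theta)$. For $N$ independent
real variables, not necessarily identically distributed, the expected supremum
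distance between the empirical distribution function and its mean is at most
$4N^{-1/2}$. This follows from symmetrisation and Doob's inequality for a simple
random walk. Since $N\ge cn/m$, adding \eqref{eq:bias} proves \eqref{eq:main}.

Suppose now that the bound tends to zero, $G_n$ converges weakly to $G$, and
$\tau_m/\tau_n\to0$. Then $m\to\infty$, so $\tilde G_n\to G$ in probability at
continuity points of $G$. Also $\tau_m(\hat\theta_n-\theta)\to0$ in probability.
Consistency follows from \eqref{eq:shift} and the monotonicity of $\tilde G_n$.

(ii) Draw two resamples independently given the data. With probability
$1-O(b^2\ell/n)$, their $2b$ starting points are all at least $2\ell$ apart. Given
such starting points, Lemma~\ref{lem:berbee} couples the blocks with $2b$
independent copies of $(X_1,\ldots,X_\ell)$, with failure probability at most
$2bKe^{-\ell/K}=o(1)$. By Theorem~\ref{thm:paste}, for every $x$,
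\[
\EE\tilde G_n(x)=G_m(x)+o(1),\qquad\EE\{\tilde G_n(x)^2\}=G_m(x)^2+o(1).
\]
Hence $\tilde G_n(x)-G_m(x)\to0$ in probability, and we conclude as in part (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\theta=0$ and $\tau_n=n^{1/2}$ throughout. In parts (i) and (ii), let
$\bar X$ and $\bar X^*$ be the means of the sample and the resample. Since
$m^{1/2}\bar X\to0$ in probability, consistency for the mean would imply that the
unconditional law of $m^{1/2}\bar X^*$ converges to $G$.

(i) The sums $\sum_iX_i$ and $\sum_iX_i^\circ$ in row $m$ are centred normal. The
first has variance at most $3m$. The variance of the second is smaller by at least
$b-1$, because all covariances are positive and each cut removes a lag-one
covariance twice. For $b\ge2$, the ratio of the variances is thus at most
$1-1/(6\ell)$. The two normal laws are therefore at least $c/\ell$ apart in total
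variation.

Under either scheme, the expected number of selected blocks which cover a given
index is $O(m/n)$. The blocks are drawn independently and the covariances are
summable, so
\begin{equation}\label{eq:second}
\EE(m\bar X^{*2})=\ell^{-1}\Var(X_1+\cdots+X_\ell)+O(m/n).
\end{equation}
For the mean, $G$ is $N(0,3)$. If $\ell$ is constant along a subsequence, then the
limit of \eqref{eq:second} along it is less than $3$. Fatou's lemma rules out
convergence to $G$.

Next suppose that $b^2\ell/n$ is bounded away from zero along a subsequence. Then
$b\to\infty$ along it. Following Bickel, G\"otze and van Zwet (1997), we use a
statistic which detects ties. Let $t_n$ be the mean plus the indicator that two
arguments coincide. The limit $G$ is still $N(0,3)$. In the unrestricted scheme,
if the first $j$ blocks are disjoint, then at least $(j-1)\ell$ starting points
would make the next block overlap one of them. The probability of no overlap is
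therefore at most $\exp\{-(b-1)(b-2)\ell/(2n)\}$, which is bounded away from $1$.
When there is an overlap, $m^{1/2}(\theta^*-\hat\theta_n)=m^{1/2}+O_p(1)$, by
\eqref{eq:second}. So $\hat G_n$ is inconsistent.

(ii) For the mean, $G$ is $N(0,3/2)$. Suppose that $b$ is constant along a
subsequence. With probability tending to one the blocks are disjoint. Given the
starting points, $m^{1/2}\bar X^*$ is then centred normal. Its variance converges
in law to $V=1+b^{-1}\sum_jU_j$, where the $U_j$ are independent and uniform, on
$[0,1]$ in the unrestricted scheme and on $[(j-1)/b,j/b]$ in the stratified
scheme. The limiting characteristic function is $\EE e^{-t^2V/2}$. Since $V$ is
not constant and $\EE V=3/2$, this exceeds $e^{-3t^2/4}$ for $t\ne0$.

(iii) Let $X_i=(e_i,e_{i+1})$, where the $e_i$ are independent and uniform on
$[0,1]$. Let $t_n$ be the number of distinct values among the $2n$ coordinates of
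its arguments, minus $n+1$. Almost surely $\hat\theta_n=0$, whereas
$\theta^*=b-1$. Thus $G$ is the point mass at zero, while $\hat G_n$ is the point
mass at $m^{1/2}(b-1)$.
\end{proof}

\section{Conclusion}

The appeal of subsampling is that its validity does not depend on the form of the
statistic. We have shown that, for symmetric statistics and a broad class of
weakly dependent series, this property survives the pasting of arbitrarily many
blocks. The number of blocks can then be used to represent a changing
distribution, which gives a universally consistent method for locally stationary
series. For stationary series, the admissible pairs $(b,\ell)$ are determined up
to a logarithmic factor. It remains open to remove that factor, to find the exact
range of $(b,\ell)$ under local stationarity, and to treat series with abrupt
breaks or polynomial mixing rates.

\section*{References}
\small
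\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abrevaya, J. and Huang, J. (2005). On the bootstrap of the maximum score
estimator. \emph{Econometrica} 73, 1175--1204.
\item Athreya, K. B., Fukuchi, J. and Lahiri, S. N. (1999). On the bootstrap and
the moving block bootstrap for the maximum of a stationary process.
\emph{J. Statist. Plann. Inference} 76, 1--17.
\item Barbour, A. D. and Xia, A. (1999). Poisson perturbations.
\emph{ESAIM Probab. Statist.} 3, 131--150.
\item Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments and
Renewal Theory}. Mathematisch Centrum, Amsterdam.
\item Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the
bootstrap. \emph{Ann. Statist.} 9, 1196--1217.
\item Bickel, P. J., G\"otze, F. and van Zwet, W. R. (1997). Resampling fewer than
$n$ observations: gains, losses, and remedies for losses. \emph{Statist. Sinica}
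7, 1--31.
\item Dahlhaus, R. (1997). Fitting time series models to nonstationary processes.
\emph{Ann. Statist.} 25, 1--37.
\item Gebelein, H. (1941). Das statistische Problem der Korrelation als
Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung.
\emph{Z. Angew. Math. Mech.} 21, 364--379.
\item Gon\c{c}alves, S. and White, H. (2002). The bootstrap of the mean for
dependent heterogeneous arrays. \emph{Econometric Theory} 18, 1367--1384.
\item G\"otze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly
dependent random vectors. \emph{Z. Wahrsch. Verw. Gebiete} 64, 211--239.
\item Han, Y. and Niles-Weed, J. (2024). Approximate independence of permutation
mixtures. arXiv:2408.09341.
\item Heinrichs, F. and Rodr\'{\i}guez, L.-A. (2026). A functional central limit
theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random
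variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\item Jaffard, S. (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es
de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 7, 461--476.
\item Kreiss, J.-P. and Paparoditis, E. (2015). Bootstrapping locally stationary
processes. \emph{J. R. Statist. Soc. B} 77, 267--290.
\item Kuffner, T. A., Lee, S. M. S. and Young, G. A. (2017). Optimal hybrid block
bootstrap for sample quantiles under weak dependence. arXiv:1710.02537.
\item Kuffner, T. A., Lee, S. M. S. and Young, G. A. (2019). Block bootstrap
optimality for density estimation with dependent data. arXiv:1909.02662.
\item K\"unsch, H. R. (1989). The jackknife and the bootstrap for general
stationary observations. \emph{Ann. Statist.} 17, 1217--1241.
\item Lahiri, S. N. (1995). On the asymptotic behaviour of the moving block
bootstrap for normalized sums of heavy-tail random variables. \emph{Ann. Statist.}
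23, 1331--1349.
\item Liu, R. Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap
capture weak dependence. In \emph{Exploring the Limits of Bootstrap}, 225--248.
Wiley, New York.
\item Paparoditis, E. and Politis, D. N. (2002). Local block bootstrap.
\emph{C. R. Math. Acad. Sci. Paris} 335, 959--962.
\item Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions
based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22,
2031--2050.
\item Politis, D. N., Romano, J. P. and Wolf, M. (1997). Subsampling for
heteroskedastic time series. \emph{J. Econometrics} 81, 281--317.
\item R\"ollin, A. and Ross, N. (2015). Local limit theorems via
Landau--Kolmogorov inequalities. \emph{Bernoulli} 21, 851--880.
\item Tewes, J., Politis, D. N. and Nordman, D. J. (2019). Convolved subsampling
estimation with applications to block bootstrap. \emph{Ann. Statist.} 47,
468--496.
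\item Truquet, L. (2019). Local stationarity and time-inhomogeneous Markov chains.
\emph{Ann. Statist.} 47, 2023--2050.
\item Zhou, Z. (2013). Heteroscedasticity and autocorrelation robust structural
change detection. \emph{J. Amer. Statist. Assoc.} 108, 726--740.
\end{list}

\end{document}
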